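\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Vol}{\mathrm{Volume}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}

\title{A short proof of the volume bound for highly twisted knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Purcell proved that a link with a prime, twist reduced diagram having $t\geq 2$ twist regions, each of at least $113$ crossings, is hyperbolic with volume at least $3.3515\,t$. We give a short proof, which needs $101$ crossings and yields $3.4\,t$. The geometry of the augmented link is controlled by one inequality about discs in a strip, and the Dehn filling is performed by one explicit metric. No cone deformations, packing density theorems or differential equations are used.
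\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Mostow--Prasad rigidity, the volume of a hyperbolic link complement is determined by any diagram of the link. One would like to estimate it by looking at the diagram, and to see why the estimate holds.

For alternating links, Lackenby bounded the volume on both sides by linear functions of the number of twist regions \cite{lackenby}, and Agol, Storm and W.~Thurston sharpened the lower bound \cite{ast}. Purcell gave a linear lower bound for links that need not alternate, provided every twist region is long \cite{purcell}. Her proof estimates the volume of an augmented link using the cusp analysis of \cite{fp} and B\"or\"oczky's packing theorem \cite{boroczky}. It then follows the volume along the cone deformations of Hodgson and Kerckhoff \cite{hk}.

The simplest proof we know in the literature is that of Futer, Kalfagianni and Purcell \cite{fkp}; see also \cite[Chapter 13]{book}. They keep the cusp analysis, and bound the volume of the augmented link by Miyamoto's theorem on manifolds with geodesic boundary \cite{miyamoto}. They then fill with negatively curved solid tori, constructed from a two--parameter family of differential equations and a limiting argument, and apply a volume comparison theorem \cite{bcs}. Their method gives better constants than ours and works with seven crossings per twist region. Our purpose is to shorten the proof of Purcell's theorem.

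We first fix terminology. Diagrams lie on a sphere and, as usual, are connected and alternate within each twist region.

\begin{define}
A \emph{twist region} of a diagram $D$ is a maximal row of bigons joined end to end, or a crossing that lies on no bigon. Their number is $\tw(D)$.

The diagram is \emph{prime} if each simple closed curve meeting it transversely in two points has a side free of crossings.

It is \emph{twist reduced} if each simple closed curve meeting it transversely in four points, two beside one crossing and two beside another, has a side consisting of a possibly empty row of bigons between those crossings.
\end{define}

\begin{theorem}[Purcell]\label{thm:main}
Suppose a knot or link $K$ has a prime, twist reduced diagram $D$ with $\tw(D)\geq 2$, in which every twist region contains at least $113$ crossings. Then $S^3-K$ is hyperbolic, and
\[
\Vol(S^3-K)\geq 3.3515\,\tw(D).
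\]
\end{theorem}

The order of growth is correct, since Agol and D.~Thurston bound the volume above by $10v_3(\tw(D)-1)$, where $v_3\approx 1.0149$ \cite[Appendix]{lackenby}.

We retain the plan of \cite{fkp}: augment, fill in negative curvature, and compare volumes. The simplification lies in the two quantitative steps.

First, we assign to each ideal vertex of a right--angled polyhedron an explicit region on which two particular face planes are the nearest of their colour. These regions are disjoint by their description. They supply both the cusp neighbourhoods and the volume, so Lemma \ref{lem:cells} replaces the horoball analysis of \cite{fp} together with the theorem of B\"or\"oczky or Miyamoto.

Second, we write down a single metric that fills every cusp. Its volume form is the hyperbolic one, and its curvature is linear in the function that defines it. This replaces the differential equations of \cite{fkp}.

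Besides standard Riemannian geometry we use three general theorems, all of which also underlie \cite{fkp}: the circle packing theorem, Thurston's hyperbolization theorem, and the comparison theorem of \cite{bcs}. Each is stated below. No result about augmented links or about Dehn filling is assumed.

Several ideas are borrowed. Augmented links go back to Adams \cite{adams}. Their polyhedral decomposition is due to Agol and D.~Thurston \cite[Appendix]{lackenby}, and its treatment by circle packings is explained in \cite{intro}. Our cusp neighbourhoods and slope estimate recover those of \cite{fp}. Nearest--point cells are the classical tool for packing bounds, as in \cite{boroczky, miyamoto}. Filling in negative curvature is the idea of the Gromov--Thurston $2\pi$ theorem \cite{bh}, made quantitative in \cite{cl, fkp} and, for scalar curvature, in \cite{viaggi}. The general form of our metric is that of the black hole metrics used for Dehn filling by Anderson \cite{anderson}.

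Section \ref{sec:init} builds the augmented link complement and estimates its geometry. Section \ref{sec:fill} constructs the filling metric, and Section \ref{sec:vol} deduces Theorem \ref{thm:main}. A short curvature computation is left to Section \ref{sec:app}.

\section{Initial Geometric Estimates}\label{sec:init}

\subsection{The augmented link $L$}

Fix a prime, twist reduced diagram $D$ of $K$ with $t=\tw(D)\geq 2$. Suppose the $i$-th twist region has $c_i\geq 101$ crossings. No twist region closes up into a ring, since it would then be all of $D$. So each lies in a box, with two strands entering at the top and two at the bottom.

At one end of the $i$-th box, place a \emph{crossing disc} perpendicular to the projection sphere and pierced by the two strands. Call its boundary $C_i$, and set
\[
L=K\cup C_1\cup\dots\cup C_t,\qquad X=S^3-L.
\]
Filling $X$ along the meridians $\mu_i$ of the circles $C_i$ returns $S^3-K$.

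Next we form a graph from $D$. In each box, erase the crossings, join the two top strands at one vertex, join the two bottom strands at another, and connect these vertices by a \emph{twist edge}. The result is a connected trivalent graph $G$ on the sphere, with $2t$ vertices, $3t$ edges and $t+2\geq 4$ regions. Its dual $\Gamma$ is a triangulation.

\begin{lemma}\label{lem:simple}
The triangulation $\Gamma$ has no loops or multiple edges.
\end{lemma}

\begin{proof}
Otherwise some simple closed curve $\gamma$ crosses $G$ in just one edge, or in just two distinct edges, once each. Restore the twist regions, letting $\gamma$ pass through a bigon wherever it crossed a twist edge. Then $\gamma$ meets $D$ twice for each twist edge it crossed and once for each other edge. The total is even, which leaves three cases.

If $\gamma$ crossed one twist edge, or two edges that are not twist edges, then it meets $D$ twice and has crossings on both sides. This contradicts primeness.

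If it crossed two twist edges, then it meets $D$ four times, beside crossings of two different twist regions. Since $D$ is twist reduced, a row of bigons joins these regions. This contradicts their maximality.
\end{proof}

\subsection{Decomposition of $S^3-L$}

\begin{theorem}[Koebe--Andreev--Thurston {\cite[Chapter 13]{notes}}]\label{thm:kat}
Let $\Gamma$ be a triangulation of $S^2$ with at least four vertices and no loops or multiple edges. Then there are closed round discs in $S^2$ with disjoint interiors, one for each vertex, such that two are tangent exactly when their vertices are adjacent, and the gaps between them are curvilinear triangles corresponding to the faces of $\Gamma$.
\end{theorem}

Apply this to our $\Gamma$ and call the discs \emph{white}. The circle through the three corners of a gap is orthogonal to the three surrounding white circles. It bounds a \emph{shaded} disc, made of the gap and a lens in each of the three white discs. If a white disc is viewed as a hyperbolic plane, its lenses are the half--planes beyond the sides of the ideal polygon spanned by its points of tangency. In particular, the shaded discs do not overlap.

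Remove from $\HH^3$ the open half--spaces over all the white and shaded discs. What remains is a right--angled ideal polyhedron $P$. It has a white face for each region of $G$, a shaded triangle for each vertex of $G$, and an ideal vertex for each of the $3t$ edges of $G$. A small horosphere about an ideal vertex meets $P$ in a rectangle, with two opposite white sides and two opposite shaded sides.

\begin{lemma}\label{lem:glue}
Gluing two copies of $P$ by isometries of their faces, white to white by the identity and shaded to shaded, gives a hyperbolic metric on $X$. The torus about $C_i$ is made of two rectangles, and $\mu_i$ is homotopic to a path along one white side and then $c_i$ shaded sides in a fixed direction.
\end{lemma}

\begin{proof}
Remove a tubular neighbourhood of each $C_i$ and cut along the crossing discs, obtaining a manifold $N$. We may arrange that the $i$-th twist region lies in a cylinder $D^2\times[0,1]$, whose base is a copy of the crossing disc and whose side lies on the torus about $C_i$. Rotating each level $D^2\times\{s\}$ through the angle $\pm(1-s)c_i\pi$ straightens the two strands. After this homeomorphism, all strands in $N$ lie in the projection sphere. We recover $X$ by regluing the $i$-th disc with a rotation through $c_i\pi$. The curve $\mu_i$ has become an arc that crosses the annulus about $C_i$ once while making $c_i$ half turns.

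The projection sphere now cuts $N$ into two mirror image balls. In either ball, shrink each remaining arc of the link to an ideal vertex. The two half--discs at the $i$-th box become triangles, which share the vertex coming from $C_i$. They correspond to the ends of the $i$-th twist edge. The other ideal vertices correspond to the other edges of $G$, and the faces in the projection sphere correspond to the regions of $G$. So each ball is combinatorially $P$, and $N$ is the double of $P$ along its white faces.

Since $P$ is right--angled, this double is hyperbolic with totally geodesic boundary. A rotation through $c_i\pi$ preserves or exchanges the two halves of a crossing disc. The regluing therefore matches ideal triangles, and can be done by isometries. Finally, the annulus about $C_i$ is the double of a rectangle along its white sides. A white side crosses it, and a shaded side is a half turn around it.
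\end{proof}

\subsection{Volume estimate for $S^3-L$}

Let $v$ be an ideal vertex of $P$. Choose upper half--space coordinates $(x,y,z)$ with $v=\infty$, in which the two white discs tangent at $v$ are $\{x\leq 0\}$ and $\{x\geq 1\}$. Every other white disc lies in the strip $0\leq x\leq 1$, and so has radius at most $1/2$.

The two triangles of $\Gamma$ on the edge corresponding to $v$ have distinct third vertices. These give two white discs of radius exactly $1/2$, whose centres we may take to be $(1/2,0)$ and $(1/2,w)$ with $w\geq 1$. The shaded faces at $v$ lie in the planes $y=0$ and $y=w$. Thus $P$ is the part of $[0,1]\times[0,w]\times(0,\infty)$ lying above the hemispheres that carry its remaining faces. Put
\[
\xi=\min(x,1-x),\qquad
\eta=\begin{cases} y & \text{if } y\leq 1/2,\\ w-y & \text{if } y\geq w-1/2,\\ 0&\text{otherwise,}\end{cases}
\]
and define
\[
R_v=\{\,0<x<1,\ \ 0<y<w,\ \ \xi^2+\eta^2+z^2>1\,\}.
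\]

\begin{lemma}\label{lem:cells}
The regions $R_v$ lie in $P$ and are pairwise disjoint.
\end{lemma}

\begin{proof}
A bounded shaded circle is covered by three white discs orthogonal to it. At most one of these is a half--plane, and a half--plane covers only half the circle. So at least a quarter of the circle lies in a disc of diameter at most $1$, and its radius is at most $1/\sqrt2$. Hence all the hemispheres have radius at most $1/\sqrt2$. Since $z>1/\sqrt2$ on $R_v$, we have $R_v\subset P$.

We claim that each point $(x,y,z)$ of $R_v$ is strictly closer to both planes $x=0$ and $x=1$ than to any other white plane. Distinct ideal vertices belong to distinct pairs of white planes, so the claim implies disjointness.

By symmetry assume $x\geq 1/2$. Take a white disc with centre $(a,b)$ and radius $r$, and let
\[
q(x,y)=(x-a)^2+(y-b)^2-r^2 .
\]
The hyperbolic sines of the distances from our point to the two vertical planes are $x/z$ and $(1-x)/z$. For the hemisphere over the disc, the value is $(q+z^2)/(2rz)$. So we must show that $q+z^2>2rx$.

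First we check that
\begin{equation}\label{eqn:mid}
q(1/2,y)\geq \eta^2-1/4.
\end{equation}
If $\eta=0$, this holds because $q\geq -r^2$. Otherwise $(1/2,y)$ lies in one of the two discs of radius $1/2$ found above, at distance $\eta$ from its centre. If our disc is that one, then \eqref{eqn:mid} is an equality. If not, then $q(1/2,y)\geq 0$, and \eqref{eqn:mid} holds again.

Now $q(x,y)-(1-x)^2-2rx$ has $x$-derivative $2(1-a-r)$, which is nonnegative because the disc lies in the strip. Comparing with its value at $x=1/2$ gives
\[
q(x,y)+z^2-2rx\ \geq\ \xi^2+z^2+q(1/2,y)-\tfrac14-r\ \geq\ \xi^2+\eta^2+z^2-1\ >\ 0. \qedhere
\]
\end{proof}

Let $B_v=P\cap\{z>1\}$. Its interior lies in $R_v$, so the sets $B_v$ are disjoint.

\begin{prop}\label{prop:init}
The hyperbolic metric on $X$ is complete. The copies of the sets $B_v$ form disjoint cusp neighbourhoods, on whose boundaries every shaded side has length $1$. If the part $z>16$ of every cusp is deleted, the remainder of $X$ has volume at least $\frac{893}{256}\,t$.
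\end{prop}

\begin{proof}
The set $B_v$ meets each shaded face at $v$ in the sector cut off by a horocyclic arc of length $1$. This description is intrinsic to the ideal triangle, so the sectors match under the shaded gluings. The white gluings are the identity. Hence the sets $B_v$ fit together into disjoint cusp neighbourhoods with horospherical cross sections. Their complement is compact, so the metric is complete.

Consider the part of $R_v$ over $y\leq 1/2$ and $y\geq w-1/2$. It has volume
\[
4\int_0^{1/2}\!\!\int_0^{1/2}\frac{d\xi\,d\eta}{2(1-\xi^2-\eta^2)}\ \geq\ 2\int_0^{1/2}\!\!\int_0^{1/2}(1+\xi^2+\eta^2)\,d\xi\,d\eta\ =\ \frac7{12}.
\]
Its base has Euclidean area $1$, so the portion above height $16$ has volume $1/512$. The two copies of $P$ contain $6t$ disjoint regions $R_v$, and $6\left(\frac7{12}-\frac1{512}\right)=\frac{893}{256}$.
\end{proof}

\section{Filling Through Negative Curvature}\label{sec:fill}

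\subsection{An explicit Dehn filling}

\begin{prop}\label{prop:fill}
Let $\{z>1\}/\Lambda$ be a torus cusp, and let $\sigma\in\Lambda$ be a primitive translation of Euclidean length at least $101$. Then the cusp can be replaced by a solid torus with meridian $\sigma$, carrying a smooth metric such that:
\begin{enumerate}
\item the metric agrees with the hyperbolic one near $z=1$;
\item all sectional curvatures are at most $-63/64$;
\item the volume is at least that of the part $1<z\leq 16$ of the cusp.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a smooth function $\beta\geq 0$, supported in $[1,2]$, with integral $1$. Set
\begin{equation}\label{eqn:metric}
F(z)=1-\frac1{256}\int_0^z(z-u)^2\beta(u)\,du,\qquad
g=\frac1{z^2}\left(F\,dx^2+dy^2+\frac{dz^2}{F}\right).
\end{equation}
The function $F$ is smooth and nonincreasing. For $z\leq 1$ it equals $1$, so $g$ is hyperbolic there. For $z\geq 2$ we have
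\[
F(z)=A^2-\frac{(z-m)^2}{256},
\]
where $m\in[1,2]$ is the mean of $\beta$ and $256(1-A^2)\in[0,1]$ is its variance. Thus $F$ is positive up to its zero at $z_0=m+16A>16$. Also $\ell=32\pi/A$ is less than $101$.

Rotate the coordinates and scale them by $\lambda=\ell/|\sigma|<1$. The cusp becomes $\{z>\lambda\}/\Lambda$, and $\sigma$ becomes $x\mapsto x+\ell$. Keep the region $\lambda<z\leq z_0$, give it the metric $g$, and at $z=z_0$ collapse each $x$-circle to a point. Modulo $\sigma$ alone, the result is the product of a disc with the $y$-axis. The group $\Lambda/\langle\sigma\rangle\cong\ZZ$ acts on this product by isometries that translate $y$. So we obtain a solid torus with meridian $\sigma$, and (1) holds.

To see that $g$ is smooth at the core, substitute $z=m+16A\cos\theta$ and $x=16\varphi/A$. Then $\varphi$ has period $2\pi$, and near $z=z_0$
\[
F\,dx^2+\frac{dz^2}{F}=16^2\,(d\theta^2+\sin^2\theta\,d\varphi^2).
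\]
This is a round sphere near its pole, on which $z$ is a smooth positive function. Hence $g$ is smooth.

By Lemma \ref{lem:curv} in the appendix, each sectional curvature off the core is the negative of a convex combination of the two quantities
\begin{align*}
F-\tfrac12 zF'&=1+\frac1{256}\int_0^z u(z-u)\beta(u)\,du\ \geq\ 1,\\
F-zF'+\tfrac12z^2F''&=1-\frac1{256}\int_0^z u^2\beta(u)\,du\ \geq\ \frac{63}{64}.
\end{align*}
This proves (2) off the core, and it holds on the core by continuity.

Finally, the volume form of $g$ is the hyperbolic one, $z^{-3}\,dx\,dy\,dz$. The original height $16$ has become $16\lambda<z_0$, which proves (3).
\end{proof}

\subsection{Change of Volume}

Two general theorems let us pass from a negatively curved metric to the hyperbolic one.

\begin{theorem}[Thurston \cite{thurston}]\label{thm:hyp}
Let $M$ be the interior of a compact orientable $3$--manifold whose boundary is a nonempty union of tori. Suppose $M$ is irreducible, $\pi_1(M)$ is not virtually abelian, and every $\ZZ^2$ subgroup of $\pi_1(M)$ is peripheral. Then $M$ has a complete hyperbolic metric of finite volume.
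\end{theorem}

These three hypotheses hold whenever $M$ has a complete metric of finite volume with curvature between two negative constants. Indeed, the universal cover is then $\RR^3$, so $M$ is irreducible. The group $\pi_1(M)$ contains a nonabelian free group, and its $\ZZ^2$ subgroups are parabolic, hence conjugate into cusp groups \cite{eberlein}.

The second theorem is the finite volume form of the real Schwarz lemma of Besson, Courtois and Gallot \cite{bcg}. We state only the case we need.

\begin{theorem}[Boland--Connell--Souto \cite{bcs}]\label{thm:bcs}
Let $g_0$ and $g_1$ be complete metrics of finite volume on an orientable $3$--manifold $M$. If $g_0$ is hyperbolic and the sectional curvatures of $g_1$ lie in $[-a,-1]$ for some $a\geq 1$, then
\[
\Vol(M,g_0)\geq\Vol(M,g_1).
\]
\end{theorem}

\section{The Volume Estimate}\label{sec:vol}

Use the cusp neighbourhoods of Proposition \ref{prop:init}. By Lemma \ref{lem:glue}, the translation $\mu_i$ is the sum of one white side and $c_i$ shaded sides. The two directions are perpendicular and shaded sides have length $1$, so $\mu_i$ has length at least $c_i\geq 101$.

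We may therefore apply Proposition \ref{prop:fill} at every $C_i$. This gives a complete metric $g$ of finite volume on $S^3-K$, with sectional curvatures at most $-63/64$. They are also bounded below, since $g$ is hyperbolic outside a compact set. By Theorem \ref{thm:hyp}, $S^3-K$ is hyperbolic.

Propositions \ref{prop:init} and \ref{prop:fill}(3) show that $g$ has volume at least $\frac{893}{256}\,t$. The metric $\frac{63}{64}\,g$ has curvature at most $-1$, so Theorem \ref{thm:bcs} gives
\[
\Vol(S^3-K)\ \geq\ \left(\frac{63}{64}\right)^{3/2}\frac{893}{256}\,t\ \geq\ \frac{125}{128}\cdot\frac{893}{256}\,t\ >\ 3.4\,t .
\]
We have proved the following statement, which contains Theorem \ref{thm:main}.

\begin{theorem}
Suppose a knot or link $K$ has a prime, twist reduced diagram $D$ with $\tw(D)\geq2$, in which every twist region contains at least $101$ crossings. Then $S^3-K$ is hyperbolic, and
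\[
\Vol(S^3-K)>3.4\,\tw(D).
\]
\end{theorem}

\section{Appendix}\label{sec:app}

Here is the computation used in Proposition \ref{prop:fill}.

\begin{lemma}\label{lem:curv}
For any smooth positive function $F(z)$, each sectional curvature of $z^{-2}(F\,dx^2+dy^2+dz^2/F)$ is the negative of a convex combination of $F-\frac12zF'$ and $F-zF'+\frac12z^2F''$.
\end{lemma}

\begin{proof}
Write the metric as $ds^2+f^2dx^2+h^2dy^2$, where $f=\sqrt F/z$, $h=1/z$ and $d/ds=z\sqrt F\,d/dz$. The curvature operator of such a warped product is diagonal in the coordinate planes, and its sectional curvatures are convex combinations of
\[
-\frac{f_{ss}}{f},\qquad -\frac{h_{ss}}{h},\qquad -\frac{f_sh_s}{fh};
\]
see \cite{bh}. Here $h_s=-f$ and $f_s=\frac12F'-F/z$. Therefore
\[
\frac{h_{ss}}h=\frac{f_sh_s}{fh}=-zf_s=F-\tfrac12zF'
\]
and
\[
\frac{f_{ss}}f=z^2\frac{d}{dz}\left(\tfrac12F'-\frac Fz\right)=F-zF'+\tfrac12z^2F''.\qedhere
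\]
\end{proof}

\end{document}
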